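\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Rc}{\check{R}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathbf{1}}
\newcommand{\br}[3]{\langle #1 |\, #2 \,| #3 \rangle_{\bullet}}
\newcommand{\tileLT}{\tikz[scale=0.6,baseline=6pt]{\draw[gray] (0,0) rectangle (1,1);
  \draw[thick] (0,.5) arc (-90:0:.5); \draw[thick] (.5,0) arc (180:90:.5);}}
\newcommand{\tileLB}{\tikz[scale=0.6,baseline=6pt]{\draw[gray] (0,0) rectangle (1,1);
  \draw[thick] (0,.5) arc (90:0:.5); \draw[thick] (.5,1) arc (180:270:.5);}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{A short derivation of the boundary passage probabilities\\ in percolation}
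\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ikhlef and Ponsaing expressed through symplectic characters the probabilities
  that the infinite percolation hull in a strip visits a given boundary edge. We
  give an elementary, self-contained proof of both their formulae, for all odd
  widths and all spectral parameters. The proof uses no polynomial solution of
  the $q$-deformed Knizhnik--Zamolodchikov equations. Instead, two frozen faces
  at the boundary give a linear relation in the horizontal spectral parameter,
  and this relation is solved by counting zeros.
\end{abstract}

\section{Introduction}

In critical bond percolation on a strip of the square lattice, with one side wired and the other free, a single infinite hull separates the two sides. Ikhlef and Ponsaing~\cite{IP} found the probabilities $P_b$ and $\wh P_b$ that this hull uses a given boundary edge, one for each kind of edge, at every odd width $L$. Their formulae are ratios of symplectic characters. They decay like $L^{-1/3}$, in agreement with Schramm's left-passage formula~\cite{Schramm}.

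The proof in~\cite{IP} is an interpolation in the vertical spectral parameters. It rests on the Laurent polynomial solution of the $q$-deformed Knizhnik--Zamolodchikov ($q$KZ) equations~\cite{dGP,DF,DFZJ}. One needs the existence of this solution, its extremal component, a bound on the degrees of all its components, its recursion from size $L$ to $L-2$, the dual recursion, and the sum of its components. The two formulae are then verified separately by induction on $L$. Zhou~\cite{Zhou} has recently completed the degree estimate and the interpolation for $\wh P_b$, again starting from the polynomial solution, and has deduced the half-plane one-arm exponent.

None of these ingredients is used here. We fix the vertical parameters and vary the \emph{horizontal} one. The dominant eigenvector does not depend on it, so the degree of $\wh P_b$ can be read off from two rows of the lattice. At two values of this parameter a face next to the boundary freezes, and $\wh P_b$ becomes an explicit multiple of $P_b$. Eliminating $P_b$ leaves linear conditions on a polynomial in one variable, which force it to be a product of two characters. The formula for $P_b$ is then a special case.

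Several tools are borrowed. The double-row transfer matrix is Sklyanin's~\cite{Skl}. Its interlacing relations, and the remark that the resulting equations determine the eigenvector, are in Di Francesco~\cite{DF}. The symmetry argument of Section~\ref{sec:sym} is that of~\cite{IP}, and the cancellation in Proposition~\ref{prop:trivial} is Kauffman's check of the second Reidemeister move~\cite{Kauffman}. The three-term relation~\eqref{eq:TQ} is Baxter's $TQ$ equation in the form used by Fridkin, Stroganov and Zagier~\cite{FSZ}; for its inhomogeneous versions see~\cite{RS,Stroganov}. What we need of these is proved below. The idea of reaching expectation values through functional equations, without constructing the eigenvector, appears in Povolotsky's work on loop densities~\cite{Pov} and in the work of Bargheer, Batmunkh and Ryan on the open XXZ chain~\cite{BBR}, where one differentiates an eigenvalue. Our contribution is the direct route from the local identities of Proposition~\ref{prop:frozen} to the two formulae, through Lemma~\ref{lm:unique}.

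Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:tools} treats the transfer matrix and the characters. The theorem is proved in Section~\ref{sec:Pb}, where we also recover its homogeneous and large-$L$ consequences. Section~\ref{sec:persp} contains closing remarks.

\section{Percolation hulls on a strip}
\label{sec:model}

\subsection{The loop model}

Throughout, $L=2m+1$, $q=e^{2i\pi/3}$ and $[z]:=z-1/z$. The horizontal and vertical spectral parameters $w$ and $z_j$ of~\cite{IP} enter only through
\[
  x:=w^2\,,\qquad u_j:=z_j^2\,.
\]
We write $u=(u_1,\dots,u_L)$ and $u^{-1}=(1/u_1,\dots,1/u_L)$.

Percolation hulls are the curves of the following loop model~\cite{Baxter}. Take a vertical strip of square faces with $L$ columns, and group the rows in pairs, called \emph{double rows}. The two rows of a pair are joined by an arc on the left boundary and by another on the right boundary. Each face is of type A or B:
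\[
  \begin{array}{c|ccc}
    & \text{A} & \text{B} & \text{weight of A in column $j$}\\ \hline
    \rule{0pt}{16pt}\text{upper row} & \tileLB & \tileLT & p(xu_j)\\[8pt]
    \text{lower row} & \tileLT & \tileLB & p(x/u_j)
  \end{array}
  \qquad\qquad p(y):=\frac{1-qy}{y-q}\,.
\]
Type B has the complementary weight $1-p$, and closed loops have weight $1$. These are the weights of~\cite{IP}, since $p(r^2)=[q/r]/[qr]$. We shall use
\begin{equation}\label{eq:p}
  p(1)=1\,,\qquad p(q^2)=0\,,\qquad p(-q)=\tfrac12\,,\qquad p(\infty)=-q\,,\qquad
  1-p(r^2)=-\frac{[r]}{[qr]}\,.
\end{equation}
We call $(x,u)$ \emph{stochastic} if all face weights lie in $(0,1)$; the faces are then chosen independently. This holds at the homogeneous point $x=-q$, $u_j=1$, and near it on the torus $|x|=|u_j|=1$. In particular, a rational function is determined by its values at stochastic points.

A \emph{section} is a horizontal line between two double rows. The curves cross it at $L$ sites, numbered from the left. There is almost surely one infinite curve $\gamma$. We denote by $P_b$ the probability that $\gamma$ contains the first site of a given section, and by $\wh P_b$ the probability that it contains the left arc of a given double row. Both are rational functions of the parameters (see Section~\ref{sec:defs}).

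\subsection{Statement of results}

Let $(\mu_1,\mu_2,\dots)=(1,2,4,5,7,\dots)$ list the positive integers not divisible by $3$. The symplectic character of the partition with parts $\lfloor (n-j)/2\rfloor$, $1\le j\le n$, is
\begin{equation}\label{eq:chi}
  \chi_n(u_1,\dots,u_n):=
  \frac{\det\big([u_i^{\mu_j}]\big)_{1\le i,j\le n}}{\det\big([u_i^{j}]\big)_{1\le i,j\le n}}\,,
  \qquad \chi_0:=1\,.
\end{equation}
It is a symmetric Laurent polynomial, invariant under each inversion $u_i\to1/u_i$.

\begin{thm}[Ikhlef--Ponsaing]\label{thm:main}
  For every odd $L$, as rational functions,
  \begin{align}
    \wh P_b&=\frac{-[q][x]}{\prod_{j=1}^L\big(q^2x+q^{-2}x^{-1}-u_j-u_j^{-1}\big)}\times
    \frac{\chi_{L+1}(x,u)\ \chi_{L+1}(q^2/x,u)}{\chi_L(u)^2}\,,\label{eq:Phat}\\[4pt]
    P_b&=\frac{\chi_{L-1}(u_2,\dots,u_L)\ \chi_{L+1}(u_1,u_1,u_2,\dots,u_L)}{\chi_L(u)^2}\,.
    \label{eq:P}
  \end{align}
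\end{thm}

The proof is complete at the end of Section~\ref{sec:inhom}. The paper~\cite{IP} also relates left-passage probabilities to an XXZ magnetisation; that result is independent of this theorem and is not discussed here.

\section{The transfer matrix and the polynomial $Q$}
\label{sec:tools}

\subsection{The $R$-matrix}

We use Temperley--Lieb diagrams on strands $0,1,\dots,L$, with products read from right to left and drawn upwards. The generator $e_i$ acts on strands $i,i+1$. One has $e_i^2=e_i$ and $e_ie_{i\pm1}e_i=e_i$, and $e_i$ commutes with $e_j$ for $|i-j|>1$. Set
\[
  \Rc_i(y):=p(y)\,\id+(1-p(y))\,e_i\,.
\]

\begin{lm}
  The unitarity and Yang--Baxter relations hold:
  \begin{equation}\label{eq:YBE}
    \Rc_i(y)\Rc_i(1/y)=\id\,,\qquad
    \Rc_i(y)\Rc_j(yy')\Rc_i(y')=\Rc_j(y')\Rc_i(yy')\Rc_j(y)\quad (j=i\pm1)\,.
  \end{equation}
\end{lm}
\begin{proof}
  The first follows from $p(y)p(1/y)=1$. For the second, write $\Rc_i(y)=p(y)(\id+b\,e_i)$, so that $y=(1-qb)/(1-q^2b)$, and let $b',b''$ correspond to $y',yy'$. Multiplying the expressions for $y$ and $y'$ gives $b''=(b+b'+bb')/(1-bb')$. The difference of the two sides is proportional to $(b+b'+bb'+bb'b''-b'')(e_i-e_j)=0$.
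\end{proof}

\subsection{The transfer matrix}

A \emph{link pattern} joins all but one of the sites $1,\dots,L$ in pairs, and the remaining site to infinity, by disjoint curves in the lower half-plane. A diagram on strands $1,\dots,L$ sends each link pattern to a link pattern.

\begin{defn}
  The double row with its left arc removed is
  \[
    U(x;u):=\Rc_0(xu_1)\cdots\Rc_{L-1}(xu_L)\ \Rc_{L-1}(x/u_L)\cdots\Rc_0(x/u_1)\,.
  \]
  Each factor is a face, with $\id$ for type A and $e_i$ for type B, and the two ends of strand $0$ are the left ends of the two rows. Joining them by the left arc gives the transfer matrix $t(x;u)$, which acts on the span of link patterns.
\end{defn}

Reflection in a horizontal line preserves the types and exchanges the rows, so it turns $U(x;u)$ into $U(x;u^{-1})$. Let $s_iu$ be $u$ with $u_i$ and $u_{i+1}$ exchanged.

\begin{lm}\label{lm:interlace}
  For $1\le i<L$,
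  \begin{equation}\label{eq:interlace}
    \Rc_i(u_i/u_{i+1})\,U(x;u)=U(x;s_iu)\,\Rc_i(u_i/u_{i+1})\,,
  \end{equation}
  and the same holds for $t$. Moreover, $t$ is invariant under $u_1\to1/u_1$ and under $u_L\to1/u_L$.
\end{lm}
\begin{proof}
  Put $y=u_i/u_{i+1}$, and move the extra factor through $U$ by means of
  \begin{align*}
    \Rc_i(y)\,\Rc_{i-1}(xu_i)\Rc_i(xu_{i+1})&=\Rc_{i-1}(xu_{i+1})\Rc_i(xu_i)\,\Rc_{i-1}(y)\,,\\
    \Rc_{i-1}(y)\,\Rc_i(x/u_{i+1})\Rc_{i-1}(x/u_i)&=\Rc_i(x/u_i)\Rc_{i-1}(x/u_{i+1})\,\Rc_i(y)\,.
  \end{align*}
  It commutes with every other factor that it meets. Closing strand $0$ gives the relation for $t$.

  In the first or last column, taken with its boundary arc, the configurations AB and BA make the same connections. Inverting the parameter of that column exchanges their weights, and leaves those of AA and BB unchanged.
\end{proof}

\subsection{The dominant eigenvector}

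The following lemma is all that we need to know about the eigenvector. Define
\[
  S(u):=\Rc_1(u_1u_2)\cdots\Rc_{L-1}(u_1u_L)\ \Rc_{L-1}(u_1/u_L)\cdots\Rc_1(u_1/u_2)\,.
\]

\begin{lm}\label{lm:Psi}
  There is a unique vector $\Psi$ of rational functions with $t\Psi=\Psi$ and with components adding up to $1$. It is regular at stochastic points, it does not depend on $x$, and
  \begin{equation}\label{eq:exchange}
    \Psi(s_iu)=\Rc_i(u_i/u_{i+1})\Psi(u)\,,\qquad S(u)\Psi(u)=\Psi(u)\,.
  \end{equation}
\end{lm}
\begin{proof}
  The diagram $E:=e_1e_3\cdots e_{L-2}$ sends all link patterns to the same one. Let $M$ be a combination of diagrams whose coefficients are rational functions with sum $1$. The equations $(M-\id)\Psi=0$ add up to zero, so we may replace one of them by the normalisation and obtain a square system. Suppose that at some point the coefficients of $M$ are non-negative, that of $E$ being $\varepsilon>0$. There, any solution $\Phi$ of the homogeneous system has $E\Phi=0$, so $\|\Phi\|_1=\|M\Phi\|_1\le(1-\varepsilon)\|\Phi\|_1$ and $\Phi=0$. By Cramer's rule, $M$ has a unique normalised rational fixed vector, and it is regular at that point.

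  This applies to $M=t$ at any stochastic point. By uniqueness and Lemma~\ref{lm:interlace}, $\Psi$ satisfies the first relation in~\eqref{eq:exchange} and is unchanged when the first or last entry of $u$ is inverted. Move $u_1$ to the last place, invert it, move it back, and invert it again: this gives $S\Psi=\Psi$.

  At $u=(-q,1,\dots,1)$ each factor of $S$ equals $(\id+e_i)/2$, so the first paragraph also applies to $M=S$. Hence $\Psi$ is determined by $S$, which does not contain $x$.
\end{proof}

\subsection{The polynomial $Q$}

We say that a Laurent polynomial has \emph{degree at most $d$} if its exponents lie in $\{-d,\dots,d\}$. The denominator in~\eqref{eq:chi} is the Vandermonde product $\prod_i[u_i]\prod_{i<j}(u_j+u_j^{-1}-u_i-u_i^{-1})$. Since $\mu_{n+1}=n+1+\lfloor n/2\rfloor$, expanding both determinants along the last row gives
\begin{equation}\label{eq:lead}
  \chi_{n+1}(u_1,\dots,u_n,x)=x^{\lfloor n/2\rfloor}\chi_n(u_1,\dots,u_n)+\text{lower powers of $x$}\,.
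\end{equation}

All our rational functions have coefficients in $\mathbb{Q}(q)$. It is therefore enough to prove the theorem when \emph{$u_1,\dots,u_L$ are algebraically independent positive numbers}, and we assume this here and in Section~\ref{sec:inhom}. Set
\[
  \phi(x):=\prod_{j=1}^L\big(x+x^{-1}-u_j-u_j^{-1}\big)\,,\qquad
  Q(x):=\frac{\chi_{L+1}(x,u)}{\chi_L(u)}\,,\qquad
  F(x):=[x]\,\phi(x)\,Q(x)\,.
\]
Then $Q(x)=Q(1/x)$, with leading term $x^m$. Up to a constant, $F$ is the determinant in the numerator of $\chi_{L+1}(x,u)$. So $F$ has degree $\mu_{L+1}=3m+2$ and has no exponent divisible by $3$, whence
\begin{equation}\label{eq:TQ}
  F(x)+F(qx)+F(q^2x)=0\,.
\end{equation}

\begin{lm}\label{lm:unique}
  Let $N$ be a Laurent polynomial of degree at most $2m$ such that
  \begin{equation}\label{eq:NQ}
    N(v)\,Q(q^2v)=N(q^2v)\,Q(qv)\qquad\text{for } v=u_1^{\pm1},\dots,u_L^{\pm1}\,.
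  \end{equation}
  Then $N(x)$ is a constant multiple of $Q(x)Q(qx)$.
\end{lm}
\begin{proof}
  By Descartes' rule of signs, applied to real and imaginary parts, a Laurent polynomial with at most $2L$ terms and at least $2L$ distinct positive zeros is zero. We use this twice.

  First, let $G(x):=N(x)Q(q^2x)$. The difference $G(x)-G(q^2x)$ has degree at most $3m$ and no exponent divisible by $3$, hence at most $4m<2L$ terms. By~\eqref{eq:NQ} it has $2L$ positive zeros. Thus $G(x)=G(q^2x)=G(qx)$, that is,
  \begin{equation}\label{eq:G}
    N(x)Q(q^2x)=N(q^2x)Q(qx)=N(qx)Q(x)\,.
  \end{equation}

  Second, $Q(x)$, $Q(qx)$ and $Q(q^2x)$ are pairwise coprime. Otherwise $Q(y)=Q(qy)=0$ for some $y\neq0$, and by~\eqref{eq:TQ} $F$ vanishes at $y$, $qy$ and $q^2y$. Then $F(x)/(x^3-y^3)$ is a non-zero Laurent polynomial. Its exponents lie between $-3m-2$ and $3m-1$ and are not divisible by $3$, so it has at most $4m+2=2L$ terms. But $F$ has the $2L+1$ positive zeros $1,u_j^{\pm1}$, and the division removes at most one of them. This is a contradiction.

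  By~\eqref{eq:G}, $Q(x)Q(qx)$ therefore divides $N(x)$. Its extreme exponents are $\pm2m$, so the quotient is constant.
\end{proof}

To pass from $\wh P_b$ to $P_b$ we need a standard reduction of the character.

\begin{lm}\label{lm:reduce}
  $\displaystyle\chi_{L+1}(q^2v,v,u_2,\dots,u_L)
  =\chi_{L-1}(u_2,\dots,u_L)\prod_{j=2}^L\big(qv+(qv)^{-1}-u_j-u_j^{-1}\big)$.
\end{lm}
\begin{proof}
  By~\eqref{eq:lead}, used twice, both sides have degree at most $2m$ in $v$ and the same coefficient $q^{2m}\chi_{L-1}$ of $v^{2m}$. Both vanish at the $4m$ points where $qv=u_j^{\pm1}$, $j\ge2$. Indeed, on the left the rows of the numerator belonging to $v$, $u_j$ and $q^2v$ are then linearly dependent, while the denominator is non-zero.
\end{proof}

\section{Boundary passage probabilities}
\label{sec:Pb}

\subsection{Definitions}
\label{sec:defs}

\begin{defn}
  Let $D$ be a diagram on strands $0,\dots,L$, and let $\alpha,\beta$ be link patterns. Attach $\alpha$ below and the mirror image of $\beta$ above strands $1,\dots,L$, and close strand $0$ by the left arc. The picture contains exactly one open curve. We set $\br{\beta}{D}{\alpha}=1$ if the left arc belongs to it, and $0$ otherwise, and extend linearly in each argument.
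\end{defn}

For $i\ge1$, a factor $e_i$ at the bottom or top of $D$ may be absorbed into $\alpha$ or $\beta$, because the picture stays the same. Also $\br{\beta}{\id}{\alpha}=0$, while $\br{\beta}{e_0}{\alpha}=1$ exactly when the open curve formed by $\alpha$ and $\beta$ contains the first site.

At a stochastic point, double rows with diagram $E$ almost surely occur infinitely often in both directions. Each is crossed by a single strand, so there is exactly one infinite curve, and the half-strip below a section defines a link pattern. The law of this pattern is fixed by $t$, so it is $\Psi(u)$. By reflection, the half-strip above a section gives the law $\Psi(u^{-1})$. Independence now yields
\begin{equation}\label{eq:defP}
  P_b(u)=\br{\Psi(u^{-1})}{e_0}{\Psi(u)}\,,\qquad
  \wh P_b(x;u)=\br{\Psi(u^{-1})}{U(x;u)}{\Psi(u)}\,.
\end{equation}
These are the rational functions of Theorem~\ref{thm:main}.

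\subsection{Symmetries}
\label{sec:sym}

\begin{prop}\label{prop:sym}
  $\wh P_b(x;u)$ is symmetric in $u_1,\dots,u_L$ and invariant under $u\to u^{-1}$.
\end{prop}
\begin{proof}
  With $y=u_i/u_{i+1}$, relation~\eqref{eq:exchange} gives
  \[
    \wh P_b(x;s_iu)=\br{\Psi(u^{-1})}{\Rc_i(1/y)\,U(x;s_iu)\,\Rc_i(y)}{\Psi(u)}\,.
  \]
  This equals $\wh P_b(x;u)$ by~\eqref{eq:interlace} and unitarity. For the second statement, reflect the whole picture in a horizontal line.
\end{proof}

\subsection{Special values}

\begin{prop}\label{prop:frozen}
  We have
  \begin{equation}\label{eq:frozen}
    \wh P_b(q^2u_1;u)=P_b(u)\,,\qquad \wh P_b(u_1;u)=-\frac{[u_1]}{[qu_1]}\,P_b(u)\,.
  \end{equation}
  Consequently,
  \begin{equation}\label{eq:key}
    [qv]\,\wh P_b(v;u)+[v]\,\wh P_b(q^2v;u)=0\qquad\text{for } v=u_1^{\pm1},\dots,u_L^{\pm1}\,.
  \end{equation}
\end{prop}
\begin{proof}
  At $x=q^2u_1$ the lower left face is of type B. It joins the left arc to the first site of the section below the double row, so the open curve contains the arc if and only if it contains that site. We may then absorb the double row into the upper state, which it leaves unchanged because $t(x;u^{-1})\Psi(u^{-1})=\Psi(u^{-1})$. This proves the first identity.

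  At $x=u_1$ the same face is of type A, so $U(u_1;u)=\Rc_0(u_1^2)\,S(u)$. Since $S\Psi=\Psi$,
  \[
    \wh P_b(u_1;u)=\br{\Psi(u^{-1})}{\Rc_0(u_1^2)}{\Psi(u)}=\big(1-p(u_1^2)\big)\,P_b(u)\,,
  \]
  which is the second identity by~\eqref{eq:p}. Eliminating $P_b$ gives~\eqref{eq:key} for $v=u_1$, and Proposition~\ref{prop:sym} gives the other cases.
\end{proof}

\begin{prop}\label{prop:trivial}
  We have $\wh P_b(\pm1;u)=0$ and $\wh P_b(\infty;u)=1-q^2$.
\end{prop}
\begin{proof}
  At $x=\pm1$ the factors of $U$ cancel in pairs by unitarity, so $U=\id$.

  At $x=\infty$ all faces have weights $-q$ for A and $-q^2$ for B. It is enough to show that $\br{\beta}{U(\infty)}{\alpha}=1-q^2$ for all link patterns $\alpha,\beta$. For $L=1$ this is clear, as the open curve misses the left arc only in the configuration AA.

  For $L\ge3$, $\alpha$ links two neighbouring sites. Consider the two faces just above this link. One of their four configurations, of weight $(-q)(-q^2)=1$, consists of a curve from left to right and a link between the two upper sides. The other three all connect the left and right sides to the nearer upper side, and their total weight is $q^2+q^4+q^3=0$. So the link passes through the lower row, and in the same way through the upper row, after which it can be absorbed into $\beta$. This removes two columns, and induction concludes the proof.
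\end{proof}

\subsection{Exact solution}

\subsubsection{Inhomogeneous system}
\label{sec:inhom}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In~\eqref{eq:defP}, only $U$ depends on $x$. Each weight of column $j$ is a polynomial in $x$ of degree at most $2$, divided by
  \[
    (x/u_j-q)(xu_j-q)=qx\,\big(q^2x+q^{-2}x^{-1}-u_j-u_j^{-1}\big)\,.
  \]
  Hence $\phi(q^2x)\wh P_b$ is a Laurent polynomial in $x$ of degree at most $L$. It vanishes at $x=\pm1$ by Proposition~\ref{prop:trivial}, so
  \[
    \wh P_b=\frac{[x]\,N(x)}{\phi(q^2x)}\,,
  \]
  where $N$ has degree at most $2m$.

  Let $v=u_j^{\pm1}$, and put $a=[qv]\phi(qv)$ and $b=[q^2v]\phi(q^2v)$, which are non-zero. Since $F(v)=0$, equations~\eqref{eq:key} and~\eqref{eq:TQ} read
  \[
    a\,N(v)+b\,N(q^2v)=0\,,\qquad a\,Q(qv)+b\,Q(q^2v)=0\,.
  \]
  The determinant of this system vanishes, which is~\eqref{eq:NQ}. By Lemma~\ref{lm:unique}, $N(x)=c\,Q(x)Q(qx)$. Letting $x\to\infty$ gives $1-q^2=c\,q^{m-2L}=cq$, so $c=-[q]$ and
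  \begin{equation}\label{eq:QQ}
    \wh P_b=-[q][x]\,\frac{Q(x)\,Q(qx)}{\phi(q^2x)}\,.
  \end{equation}
  As $Q(qx)=Q(q^2/x)$, this is~\eqref{eq:Phat}.

  Now set $x=q^2u_1$. By~\eqref{eq:frozen},
  \[
    P_b=-[q][q^2u_1]\,\frac{Q(q^2u_1)\,Q(u_1)}{\phi(qu_1)}\,.
  \]
  The factor $j=1$ of $\phi(qu_1)$ equals $-[q][q^2u_1]$. By Lemma~\ref{lm:reduce}, $Q(q^2u_1)$ is the product of the other factors times $\chi_{L-1}(u_2,\dots,u_L)/\chi_L(u)$. This gives~\eqref{eq:P}.
\end{proof}

\subsubsection{Homogeneous limit}

For completeness we derive the specialisations given in~\cite{IP}. Write $(a)_n=a(a+1)\cdots(a+n-1)$ and
\begin{gather*}
  A(n)=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}\,,\qquad
  A_V(2n+1)=\prod_{i=0}^{n-1}\frac{(3i+2)(6i+3)!\,(2i+1)!}{(4i+2)!\,(4i+3)!}\,,\\
  N_8(2n)=\prod_{i=0}^{n-1}\frac{(3i+1)(6i)!\,(2i)!}{(4i)!\,(4i+1)!}\,.
\end{gather*}
These count alternating sign matrices, vertically symmetric ones, and cyclically symmetric transpose-complement plane partitions.

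\begin{prop}\label{prop:hom}
  At $x=-q$ and $u_1=\dots=u_L=1$,
  \begin{align*}
    P_b&=\frac{3}{2(2L+1)}\,\frac{(4/3)_L}{(2/3)_L}=\frac{A_V(L)\,A_V(L+2)}{N_8(L+1)^2}\,,\\
    \wh P_b&=\frac{3}{4^L}\left(\frac{(1/3)_L}{(1/3)_{m+1}(2/3)_m}\right)^2
    =\frac{3}{4^L}\left(\frac{A(L)}{N_8(L+1)\,A_V(L)}\right)^2.
  \end{align*}
\end{prop}
\begin{proof}
  The numbers $|\mu_n-3\ell|$, $0\le\ell<n$, are $\mu_1,\dots,\mu_n$ in some order. Weyl's dimension formula~\cite[\S24.2]{FH} therefore gives
  \[
    r_n:=\frac{\chi_n(1,\dots,1)}{\chi_{n-1}(1,\dots,1)}
    =\frac{\mu_n\prod_{j<n}(\mu_n^2-\mu_j^2)}{(2n-1)!}
    =\frac{3^{n-1}(n-1)!}{2\,(2n-1)!}\prod_{\ell=0}^{n-1}(2\mu_n-3\ell)\,.
  \]
  With $2\mu_L=3L-1$ and $2\mu_{L+1}=3L+1$, the ratio $P_b=r_{L+1}/r_L$ takes its first stated form.

  By~\eqref{eq:QQ}, $\wh P_b=3\cdot4^{-L}Q(-q)^2$. We find $F$ as in~\cite{FSZ}. By continuity in $u$, $F(x)=\sum_{k=0}^Lc_k[x^{\nu_k}]$ with $\nu_k=3m+2-3k$ and $c_0=1$. It vanishes to order $2L+1$ at $x=1$, so $\sum_kc_k\nu_k^{2s+1}=0$ for $0\le s<L$. This Vandermonde system makes $1/c_k$ proportional to $\nu_k\prod_{\ell\ne k}(\nu_k^2-\nu_\ell^2)$, that is,
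  \[
    c_k=\frac{(-L-1/3)_k\,(-L)_k}{(2/3)_k\,k!}\,.
  \]
  At $x=-q$ we have $\phi(x)=-1$ and $[x^{\nu_k}]=(-1)^{m-k}[x]$. Kummer's identity~\cite[Cor.~3.1.2]{AAR} states that ${}_2F_1(a,-L;1+a+L;-1)=(1+a)_L/(1+a/2)_L$. With $a=-L-1/3$ it yields
  \[
    Q(-q)=(-1)^{m+1}\sum_{k=0}^L(-1)^kc_k=\frac{(1/3)_L}{(1/3)_{m+1}(2/3)_m}\,.
  \]

  Finally, the two forms of each probability agree at $L=1$. From $L=2m-1$ to $L=2m+1$, both forms of $P_b$ are multiplied by $\frac{(4m-1)(6m+1)(3m+2)}{(4m+3)(6m-1)(3m+1)}$, and both bracketed expressions in $\wh P_b$ by $\frac{2(6m+1)}{3m+1}$.
\end{proof}

For $L=1,3,5$ this gives $P_b=1,\ 3/4,\ 78/121$ and $\wh P_b=3/4,\ 147/256,\ 507/1024$.

\subsubsection{Large-$L$ limit}

\begin{prop}
  At the homogeneous point, as $L\to\infty$,\footnote{The constants are approximately $1.1373$ and $0.8755$. The first agrees with~\cite{IP}. Numerically, the Barnes function expression for the second in the February 2012 preprint of~\cite{IP} appears to be too large by a factor $2^{1/9}$.}
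  \[
    P_b\sim\frac{9\,\Gamma(2/3)}{4\,\Gamma(1/3)}\,L^{-1/3}\,,\qquad
    \wh P_b\sim\frac{3\,\Gamma(2/3)^2}{2\pi}\,L^{-1/3}\,.
  \]
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:hom} and the duplication formula,
  \[
    P_b=\frac{3\,\Gamma(2/3)}{2(2L+1)\,\Gamma(4/3)}\,\frac{\Gamma(L+4/3)}{\Gamma(L+2/3)}\,,\qquad
    \wh P_b=\frac{3\,\Gamma(2/3)^2}{2^{4/3}\pi}\,\frac{\Gamma(m+7/6)^2}{\Gamma(m+4/3)^2}\,.
  \]
  Now use $\Gamma(n+a)/\Gamma(n+b)\sim n^{a-b}$.
\end{proof}

\section{Perspectives}
\label{sec:persp}

In this derivation the characters enter only through the relation~\eqref{eq:TQ}. The denominator $\chi_L^2$, which in~\cite{IP} comes from the sum of the components of the eigenvector, here just makes $Q$ monic.

The position of the edge matters in Proposition~\ref{prop:sym}: since the edge is on the boundary, any column can be brought next to it, and one local identity becomes $2L$ conditions. For an edge in the interior, this argument only permutes the parameters on each side separately~\cite{IP}. We do not know whether the resulting conditions, taken for all edges of a row together, lead to a closed form for the full left-passage probability.

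\end{document}
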